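\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cT}{\mathcal T}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\SL}{\mathrm{SL}}

\title[The Hodge--de Rham spectral sequence of a Fano variety]{The Hodge--de Rham spectral sequence of a Fano variety can degenerate arbitrarily late}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every prime $p$ and every $r\geq 0$, we construct a smooth Fano variety of Picard number one in characteristic $p$ whose Hodge--de Rham spectral sequence has non-zero differentials on the pages $1,p,\dots,p^r$.
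\end{abstract}

\maketitle

\section{Introduction}
We work over an algebraically closed field $k$ of characteristic $p>0$. A \emph{Fano variety} is a smooth projective variety with ample anticanonical bundle. Every smooth projective variety $X$ has a Hodge--de Rham spectral sequence
\begin{equation}\label{hdr}
E_1^{i,j}=H^j(X,\Omega^i_X)\Longrightarrow H^{i+j}_{\dR}(X),
\qquad d_s\colon E_s^{i,j}\to E_s^{i+s,j-s+1}.
\end{equation}
Its complex analogue degenerates at $E_1$, but Mumford \cite{Mu61} found surfaces over $k$ with global one-forms that are not closed. For Fano varieties degeneration has been proved in many cases, which leads to the following question.

\begin{ques}\label{question}
Let $X$ be a Fano variety over $k$.
\begin{enumerate}
\item Does \eqref{hdr} degenerate at $E_1$?
\item Does it at least degenerate at a page depending only on $p$?
\end{enumerate}
\end{ques}

We show that both answers are negative in every characteristic.

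\begin{thm}\label{main}
Let $r\geq 0$ and $\iota$ be integers. There exist a smooth projective variety $X$ of Picard number one, an ample line bundle $\cO_X(1)$ with $\omega_X\cong\cO_X(-\iota)$, and a class $\xi\in H^2(X,\cO_X)$ such that
\begin{enumerate}
\item for each $N\in\{1,p,\dots,p^r\}$, the cup power $\xi^N$ survives to $E_N$ and $d_N(\xi^N)\neq 0$;
\item $X$ has a global one-form which is not closed.
\end{enumerate}
\end{thm}

For $\iota>0$ the variety $X$ is Fano. For $\iota=0$ we obtain the same behaviour with trivial canonical bundle.

\subsection{Previous work on degeneration}
Deligne and Illusie \cite{DI87} proved that $E_1^{i,j}=E_\infty^{i,j}$ for $i+j<p$ if $X$ lifts to $W_2(k)$. Degeneration at $E_1$ holds for Fano threefolds by Kawakami and Tanaka \cite{KT}, and for quasi-$F$-split varieties by Petrov \cite{Pe25}. Related splitting and vanishing properties of Fano varieties are studied in \cite{IY26}.

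On the negative side, Antieau, Bhatt and Mathew \cite{ABM21} and Petrov \cite{Pe23} obtained non-degenerate spectral sequences by approximating classifying stacks with projective varieties. Recently, Cheng \cite{Ch26} showed that \eqref{hdr} can be arbitrarily non-degenerate for smooth projective varieties. Theorem~\ref{main} shows that this already happens for Fano varieties of Picard number one.

Other pathologies of Fano varieties are known. Kodaira vanishing can fail \cite{To19}, and Waldron and Witaszek \cite{WW26} constructed a Fano fourfold in characteristic two with $H^1(X,\cO_X)\neq 0$ and $H^0(X,\Omega^1_X)\neq 0$. They do not discuss the spectral sequence.

We use Hodge and de Rham cohomology of stacks, as in \cite{To18,ABM21,KP22}.

\begin{defn}\label{stacks}
Let $\mathcal X$ be a smooth algebraic stack of finite type with affine diagonal. We write $\Omega^i$ for the $i$-th derived exterior power of its cotangent complex. If $X_\bullet$ is the \v Cech nerve of a smooth affine atlas, then the complex $\Omega^i(X_\bullet)$ computes $H^*(\mathcal X,\Omega^i)$, and the double complex $\Omega^\bullet(X_\bullet)$ computes $H^*_{\dR}(\mathcal X)$. Keeping only the forms of degree less than $N$ gives groups $H^*(\mathcal X,\Omega^{<N})$. All these groups are functorial in $\mathcal X$.

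A class in $H^j(\mathcal X,\cO)$ \emph{survives to $E_N$} if $d_1,\dots,d_{N-1}$ vanish on it. Equivalently, it lifts to $H^j(\mathcal X,\Omega^{<N})$.
\end{defn}

\subsection{Description of the paper}
There are two constructions, an affine one and a projective one.

In Section~\ref{sec:affine} we find the required differentials on a stack $[V/\alpha_q^c]$, where $V$ is a representation and $q$ is a power of $p$. In a range of degrees, a graded part of its cohomology is governed by the free cosimplicial algebra on a class of degree two. The survival of the powers of such a class is a form of Kudo's transgression theorem \cite{Ku56}. Derived symmetric powers also play a central role in \cite{Pe23}. What matters for us is that the group can be taken commutative.

In Section~\ref{sec:projective} we add $n$ coordinates on which $\alpha_q^c$ acts non-linearly, and we take the quotient of the resulting projective space. The change in the canonical class is independent of $n$, and so is our bound on the dimension of the singular locus. This way of obtaining Fano varieties for large $n$ is due to Cascini, Ejiri, Koll\'ar and Zhang \cite[\S 3]{CEKZ21}, who apply it to powers of a non-smooth curve. The variety $X$ is a complete intersection in the quotient. For $q=2$ and $c=1$, our action on the new coordinates is the derivation $\sum y_i^2\partial/\partial y_i$, which is used in \cite{WW26} to obtain a smooth quotient of a singular complete intersection. We transfer the differentials to $X$ by a Lefschetz theorem, following \cite{Se58,ABM21}. The point is that the degree of the equations needed for this is also independent of $n$.

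Section~\ref{sec:forms} treats the one-forms. Our examples have very large dimension, and we do not determine the least dimension in which Question~\ref{question} has a negative answer.

\section{The affine construction}\label{sec:affine}
Fix $r\geq 0$. Set $c=2p^r+1$, and let $q>2p^r$ be a power of $p$.

\subsection{Powers of a class of degree two}
Let $K_0^\bullet$ be the cosimplicial vector space which corresponds to $k[-2]$ under the Dold--Kan equivalence, and let $\varepsilon$ generate $H^2(K_0^\bullet)$. Any class of degree two in the cohomology of a cosimplicial vector space is the image of $\varepsilon$ under a map from $K_0^\bullet$.

\begin{lem}\label{survive}
Let $X$ be a smooth variety, $\xi\in H^2(X,\cO_X)$, and $N$ a power of $p$. Then $\xi^N$ survives to $E_N$.
\end{lem}

\begin{proof}
We may assume $N>1$. Let $X_\bullet$ be the \v Cech nerve of a finite affine cover, and choose $\varphi\colon K_0^\bullet\to\cO(X_\bullet)$ with $\varphi(\varepsilon)=\xi$. Let $\Gamma$ be an elementary abelian $p$-group acting simply transitively on $\{1,\dots,N\}$. It acts on the complex $Q=\bigwedge^\bullet k^N$, whose differential is multiplication by $e_1+\dots+e_N$. For $J=\{j_1<\dots<j_s\}$, the rule
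$$
f_1\otimes\dots\otimes f_N\otimes e_{j_1}\wedge\dots\wedge e_{j_s}
\longmapsto
\Bigl(\prod_{j\notin J}\varphi(f_j)\Bigr)\,d\varphi(f_{j_1})\wedge\dots\wedge d\varphi(f_{j_s})
$$
defines a $\Gamma$-invariant map of cosimplicial complexes $(K_0^\bullet)^{\otimes N}\otimes Q\to\Omega^\bullet(X_\bullet)$.

By the Eilenberg--Zilber theorem, the cohomology of $(K_0^\bullet)^{\otimes N}$ is a line in degree $2N$. As $\Gamma$ is a $p$-group, this complex is isomorphic to the trivial module $k[-2N]$ in the derived category $D(k[\Gamma])$. Taking derived coinvariants, we get a commutative diagram
$$
\xymatrix{
H^0(k\otimes^L_{k[\Gamma]}Q^{<N})\ar[r]\ar[d] & H^{2N}(X,\Omega^{<N})\ar[d]\\
H^0(k\otimes^L_{k[\Gamma]}Q^{0})=k\ar[r] & H^{2N}(X,\cO_X)
}
$$
in which the bottom arrow has image $k\xi^N$. It suffices to show that the left arrow is non-zero.

If it were zero then, by adjunction, the projection $Q^{<N}\to Q^0=k$ would be zero in $D(k[\Gamma])$. The cone of this projection is the simplicial cochain complex of $\partial\Delta$, where $\Delta$ is the simplex with vertices $1,\dots,N$. Hence $k\to C^*(\partial\Delta,k)$ would be split injective, and $H^*(\Gamma,k)\to H^*_\Gamma(\partial\Delta,k)$ would be injective. For an elementary abelian $p$-group acting on a finite complex, this injectivity implies that there is a fixed point, by Borel's localisation theorem \cite[Chapter IV]{Hs75}. But the only fixed point in $\Delta$ is its barycentre.
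\end{proof}

\subsection{A representation of $\mathbb G_a^c$}
Let $B=U\rtimes T\subset\SL_2^c$ be the product of the upper triangular subgroups, so that $U=\mathbb G_a^c$. Let $W_i$ be the standard representation of the $i$-th factor, and let $\chi_i$ be the character of its $B$-stable line. The coordinate function $u_i$ on $U$ has weight $\chi_i^{-2}$. Since $U$ is commutative, the dual of its Lie algebra is the $B$-module $\mathfrak u^*=\bigoplus_i\chi_i^{-2}$. Recall that $H^*(B,-)=H^*(U,-)^T$.

\begin{lem}\label{borel}
Let $\mu=\prod_i\chi_i^{m_i}$.
\begin{enumerate}
\item If $F$ is a representation of $\SL_2^c$ and at least $s$ of the $m_i$ are positive, then $H^l(B,F\otimes\mu)=0$ for $l<s$.
\item If all $m_i\leq 0$, then $H^l(B,\mu)=0$ unless $\mu=1$ and $l=0$.
\end{enumerate}
\end{lem}

\begin{proof}
By \cite[I.4.5, I.4.8, I.5.12], there is a spectral sequence
$$
H^a\bigl(\SL_2^c,\,F\otimes H^b((\mathbb P^1)^c,\cO(-m_1,\dots,-m_c))\bigr)
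\Longrightarrow H^{a+b}(B,F\otimes\mu).
$$
The terms with $b<s$ vanish by the K\"unneth formula, which gives (1). In (2), the space $\mu\otimes k[U]^{\otimes l}$ of cochains has no $T$-invariants if $\mu\neq 1$. If $\mu=1$, its $T$-invariants are the constants.
\end{proof}

Set $\chi=\chi_1\cdots\chi_c$ and $I=W_1\otimes\dots\otimes W_c\otimes\chi$. There is a surjection of $B$-modules $I\to k$. Define
$$
M=\ker(I\to k)^{\otimes 2}.
$$
In every weight of $M$, the exponent of each $\chi_i$ is at most $4$. The tensor square of the complex $I\to k$ gives an exact sequence
\begin{equation}\label{resolution}
0\to M\to I\otimes I\to I\oplus I\to k\to 0 .
\end{equation}

\begin{lem}\label{functor}
\leavevmode
\begin{enumerate}
\item Let $0\leq a\leq w$, $b\geq 0$ and $l+b<c$. If $b>0$ or $l>2w$, then
$$
H^l\bigl(B,\ \Sym^{w-a}M\otimes{\textstyle\bigwedge^a}M\otimes\Sym^b\mathfrak u^*\bigr)=0 .
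$$
\item There is a class $x\in H^2(B,M)$ such that $x^N\neq 0$ in $H^{2N}(B,\Sym^NM)$ whenever $2N<c$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $\Phi=\Sym^{w-a}\otimes\bigwedge^a$. Let $K^\bullet$ be the cosimplicial $B$-module corresponding to the complex $I\otimes I\to I\oplus I\to k$, placed in degrees $0,1,2$. The subcomplex $k[-2]$ gives an inclusion $K_0^\bullet\subset K^\bullet$. By \eqref{resolution}, the map $M\to K^\bullet$ is a homotopy equivalence of cosimplicial vector spaces. Hence $\Phi(M)\to\Phi(K^\bullet)$ is a quasi-isomorphism.

Each $K^j$ is the direct sum of the trivial module $K_0^j$ and of copies of $I$ and $I\otimes I$. Thus $\Phi(K^j)/\Phi(K_0^j)$ is a direct sum of modules $F\otimes\chi^\nu$, where $\nu\geq 1$ and $F$ is a representation of $\SL_2^c$. Also, $\Sym^b\mathfrak u^*$ is a direct sum of characters, each involving at most $b$ of the $\chi_i$. By Lemma~\ref{borel}(1), the complex
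$$
\bigl(\Phi(K^\bullet)/\Phi(K_0^\bullet)\bigr)\otimes\Sym^b\mathfrak u^*
$$
has no $B$-hypercohomology in degrees less than $c-b$. Therefore
\begin{equation}\label{compare}
H^l\bigl(B,\Phi(K_0^\bullet)\otimes\Sym^b\mathfrak u^*\bigr)\cong
H^l\bigl(B,\Phi(M)\otimes\Sym^b\mathfrak u^*\bigr)\qquad\text{for } l<c-b .
\end{equation}
By Lemma~\ref{borel}(2), the left side is zero if $b>0$, and is $H^l(\Phi(K_0^\bullet))$ if $b=0$.

The latter group vanishes for $l>2w$ (cf.\ \cite{DP61}). Indeed, in degree $l$ the dual simplicial vector space has a basis of monomials of degree $w$ in the order-preserving surjections $[l]\to[2]$. Each surjection increases at exactly two of the $l$ steps. If $l>2w$, there is a step at which no factor of a given monomial increases, so the monomial is degenerate. This proves (1).

Taking $a=b=0$ in \eqref{compare} and summing over $w$, we see that the ring homomorphism
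$$
H^*(\Sym K_0^\bullet)\to H^*(B,\Sym K^\bullet)\cong H^*(B,\Sym M)
$$
is bijective in degrees less than $c$. Let $x$ be the image of $\varepsilon$. Choose a non-nilpotent class in $H^2(\mathbb Z/p,k)$. It is the image of $\varepsilon$ under a map from $\Sym K_0^\bullet$ to the cosimplicial algebra of cochains on $\mathbb Z/p$. So $\varepsilon$ is not nilpotent, and (2) follows.
\end{proof}

\subsection{De Rham cohomology of the quotient}
Let $V=\Spec\Sym M$, and denote the action of $U$ on $V$ by $\rho$. Let $U_q=\alpha_q^c\subset U$, and set
$$
\cT=[V/U],\qquad \cT_q=[V/U_q].
$$
We regard $x$ as a class in $H^2(\cT,\cO)=H^2(U,\Sym M)$, and we write $x_q$ for its pull-back to $\cT_q$.

\begin{prop}\label{dies}
For $N\in\{1,p,\dots,p^r\}$, the class $x_q^N$ does not survive to $E_{N+1}$.
\end{prop}

\begin{proof}
The torus $T\times\mathbb G_m$ acts on the \v Cech nerve $V\times U^\bullet$ of $V\to\cT$, with $\mathbb G_m$ acting on $M$ by scalars. This grades the double complex of Definition~\ref{stacks}. A subscript $(w)$ will denote the part which is $T$-invariant and has degree $w$ in $M$.

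On $\cT$, the complex $\Omega^i$ has a finite filtration with graded pieces
$$
\Omega^a_V\otimes\Sym^b\mathfrak u^*[-b],\qquad a+b=i;
$$
see \cite{To18}. Hence $H^j(\cT,\Omega^i)_{(w)}$ is filtered by subquotients of the groups in Lemma~\ref{functor}(1), with $l=j-b$. Consequently, for $j<c$,
\begin{equation}\label{range}
H^j(\cT,\Omega^i)_{(w)}=0\quad\text{unless}\quad i\leq w\ \text{ and }\ j\leq 2w .
\end{equation}

We claim that $H^{2N}_{\dR}(\cT)_{(N)}=0$. On each term of $V\times U^\bullet$, the inverse Cartier isomorphism identifies the $i$-forms with the $i$-th de Rham cohomology. It is functorial and multiplies weights by $p$. The claim follows if $N=1$. If $N>1$, then $H^{2N}_{\dR}(\cT)_{(N)}$ is filtered by subquotients of Frobenius twists of the groups
$$
H^j(\cT,\Omega^i)_{(N/p)},\qquad i+j=2N .
$$
These vanish by \eqref{range}, since $3N/p<2N<c$.

By \eqref{range} again, $H^j(\cT,\Omega^i)_{(N)}=0$ when $i>N$ and $i+j=2N+1$. So $H^{2N}(\cT,\Omega^{<N+1})_{(N)}$ is a quotient of $H^{2N}_{\dR}(\cT)_{(N)}$. Together with Lemma~\ref{functor}(2), this gives
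\begin{equation}\label{onT}
H^{2N}(\cT,\Omega^{<N+1})_{(N)}=0,\qquad 0\neq x^N\in H^{2N}(\cT,\cO)_{(N)} .
\end{equation}

Now let $U'=U/U_q$, with coordinates $\tau_i=u_i^q$. Then $\cT_q=[(V\times U')/U]$, with \v Cech nerve $V\times U'\times U^\bullet$. Consider a monomial differential form of degree $N$ in $M$ on one of its terms. If it involves $\tau_i$ or $d\tau_i$, then the exponent of $\chi_i$ in its weight is at most $4N-2q<0$. Thus the double complexes of $\cT$ and $\cT_q$ have the same part $(N)$, and \eqref{onT} also holds for $\cT_q$ and $x_q$. In particular, $x_q^N$ does not lift to $H^{2N}(\cT_q,\Omega^{<N+1})$.
\end{proof}

\section{The projective construction}\label{sec:projective}
We keep $c$, $q$, $V$ and $\rho$ from Section~\ref{sec:affine}, and we set
$$
m=\dim V,\qquad e=1+m+c .
$$
None of these depends on the integer $n>c$ introduced next.

\subsection{An infinitesimal quotient of projective space}\label{sec:quotient}
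Choose distinct $\lambda_1,\dots,\lambda_n\in k$. For a vector $u=(u_1,\dots,u_c)$, write
$$
u(\lambda)=u_1+u_2\lambda+\dots+u_c\lambda^{c-1}.
$$
Let $A=\mathbb A^1_t\times V\times\mathbb A^n_{y_1,\dots,y_n}$, and let $S$ be its coordinate ring with the standard grading. The group $U_q$ acts on $A$ by
\begin{equation}\label{action}
t\mapsto t,\qquad v\mapsto\rho(t^{q-1}u)\,v,\qquad y_i\mapsto y_i+u(\lambda_i)\,y_i^q .
\end{equation}
This is an action because $u(\lambda_i)^q=0$. The $q$-th power of every element of $S$ is invariant.

The formulas \eqref{action} are homogeneous if each $u_i$ has degree $1-q$. They therefore extend to an action of $H=U_q\rtimes\mathbb G_m$. Let
$$
\cA=[A/H].
$$
This is a smooth stack, since it has a flat cover by $A$. We denote by $\cO(w)$ the line bundle on $\cA$ given by the graded module $S(w)$.

For $J\subset\{1,\dots,n\}$ with $|J|=c$, put $\delta=\prod_{j\in J}y_j^q$. By Lagrange interpolation, there is a unique $s=(s_1,\dots,s_c)\in S[\delta^{-1}]^c$ such that
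$$
s(\lambda_j)=y_j^{1-q}\qquad\text{for } j\in J .
$$
Its entries have degree $1-q$, and $U_q$ acts on it by $s\mapsto s+u$. It follows that
$$
\tilde v=\rho(-t^{q-1}s)\,v,\qquad \tilde y_i=y_i-s(\lambda_i)\,y_i^q
$$
are invariant of degree one. For $i\notin J$, put $z=\tilde y_i$ and $h=\delta^2z$. Then $h$ is an invariant polynomial of degree $2cq+1$, divisible by $\delta$. We call the open set $\{h\neq 0\}$ a \emph{chart}. Let $A^\circ$ be the union of the charts, as $J$ and $i$ vary.

\begin{lem}\label{bad}
We have $\dim(A\setminus A^\circ)\leq e$.
\end{lem}

\begin{proof}
If $(t,v,y)$ lies in no chart, then either fewer than $c$ of the $y_i$ are non-zero, or there is $u\in k^c$ with $y_i=u(\lambda_i)y_i^q$ for all $i$. For each $u$, these equations have finitely many solutions. So $y$ lies in a set of dimension at most $c$.
\end{proof}

\begin{prop}\label{embed}
The stack $Y=[A^\circ/H]$ is a smooth variety. There is a positive multiple $D_0$ of $q$, independent of $n$, such that for every positive multiple $D$ of $D_0$ the invariant polynomials of degree $D$ define an immersion of $Y$ into a projective space.
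\end{prop}

\begin{proof}
Fix a chart, with coordinate ring $R=S[h^{-1}]$. Let $R'\subset R^{U_q}$ be the graded subalgebra generated by
\begin{equation}\label{generators}
t,\quad\text{the entries of }\tilde v,\quad \tilde y_1,\dots,\tilde y_n,\quad y_1^q,\dots,y_n^q,\quad \delta^{-1},\quad z^{-1}.
\end{equation}
Then $R=R'[s_1,\dots,s_c]$ and $s_i^q\in R'$. Thus the monomials $s^\alpha$ with $0\leq\alpha_i<q$ span $R$ over $R'$.

Suppose that $\sum r_\alpha s^\alpha$ is invariant, with $r_\alpha\in R'$ not all zero. Choose $\beta$ of maximal total degree with $r_\beta\neq 0$. The coefficient of $u^\beta$ in $\sum r_\alpha(s+u)^\alpha$ is $r_\beta$, so $\beta=0$. This shows that $R'=R^{U_q}$ and that the $s^\alpha$ form a basis. Hence $\Spec R\to\Spec R'$ is a $U_q$-torsor.

Since $z$ is a unit of degree one, $R'=R'_0[z^{\pm1}]$. So $\Spec R\to\Spec R'_0$ is an $H$-torsor. The ring $R'_0$ is generated by the elements $g/z^{\deg g}$ with $g$ in \eqref{generators}. It is regular, because $R$ is regular and faithfully flat over it. The smooth schemes $\Spec R'_0$ form an open cover of $Y$.

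The entries of $\delta s$ are polynomials, and $\rho$ is a fixed polynomial map. Hence there is an integer $\ell$, independent of $n$ and of the chart, such that each $g/z^{\deg g}$ has the form $f/h^\ell$ with $f$ an invariant polynomial of degree $\ell(2cq+1)$. Take $D_0=q\ell(2cq+1)$. If $D_0\mid D$, the invariants of degree $D$ define a morphism from $Y$ to a projective space. The preimage of the affine open set $\{h^{D/(2cq+1)}\neq 0\}$ is $\Spec R'_0$, and it is embedded there as a closed subscheme. So the morphism is an immersion.
\end{proof}

Let $P^\circ=A^\circ/\mathbb G_m\subset\mathbb P^{m+n}$. By the proof above, the quotient map $\pi\colon P^\circ\to Y$ is finite, flat and purely inseparable of degree $q^c$.

\begin{lem}\label{cotangent}
On $\cA$, the complex $\Omega^i$ has a finite filtration with graded pieces of the form $\cO(w)[-b]$, where $b\geq 0$ and $w\leq iq(q-1)$. Moreover,
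$$
\omega_Y\cong\cO_Y\bigl(c(q-1)^2-1-m-n\bigr).
$$
\end{lem}

\begin{proof}
Let $\tilde H=U\rtimes\mathbb G_m$, and consider the smooth morphisms
$$
\cA\to BH=[U'/\tilde H]\to B\tilde H\to\Spec k .
$$
The cotangent complex of the first is $\Omega^1_A$. The forms $dt$ and $dy_i$ are invariant, and $U$ acts unipotently on $M$. So $\Omega^1_A$ is an iterated extension of $1+m+n$ copies of $\cO(-1)$. The cotangent complex of the second has the invariant basis $d\tau_1,\dots,d\tau_c$, so it pulls back to $\cO(q(q-1))^{\oplus c}$. That of the third is the coadjoint representation placed in degree one. It contributes $\cO(q-1)^{\oplus c}[-1]$ and $\cO[-1]$.

For a line bundle $L$ we have $\bigwedge^b(L[-1])\cong L^{\otimes b}[-b]$. Taking exterior powers gives the first assertion, and taking the determinant gives the second.
\end{proof}

\subsection{Complete intersections in the quotient}
Let $D$ be a positive multiple of $D_0$, and let $f_1,\dots,f_e$ be general invariant polynomials of degree $D$. Set
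$$
Y_\nu=\{f_1=\dots=f_\nu=0\}\subset Y,\qquad X=Y_e .
$$
By Proposition~\ref{embed} and Bertini's theorem, each $Y_\nu$ is smooth.

\begin{prop}\label{fano}
If $n\geq c+4$, then $X$ is a smooth projective variety of dimension $n-c-1$ and Picard number one. The line bundle $\cO_X(1)$ is ample, and
$$
\omega_X\cong\cO_X\bigl(c(q-1)^2+eD-1-m-n\bigr).
$$
\end{prop}

\begin{proof}
The $D$-th powers of the coordinates are invariant, so the invariants of degree $D$ have no base point on $\mathbb P^{m+n}$. Hence
$$
Z=\{f_1=\dots=f_e=0\}\subset\mathbb P^{m+n}
$$
is a complete intersection of dimension $n-c-1\geq 3$. By Lemma~\ref{bad}, the complement of $P^\circ$ has dimension less than $e$, so $Z\subset P^\circ$. Thus $\pi$ restricts to a finite surjection $Z\to X$. As $Z$ is proper and connected and $X$ is quasi-projective, $X$ is projective and connected. The bundle $\cO_X(D)$ is very ample.

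The Picard group of any complete intersection of dimension at least three is $\mathbb Z$ \cite[XII, Corollaire 3.7]{SGA2}. Pull-back along a finite surjection is injective on numerical classes, so $X$ has Picard number one. The formula for $\omega_X$ follows from Lemma~\ref{cotangent} and adjunction.
\end{proof}

\begin{prop}\label{lefschetz}
Let $d\geq 0$, and assume that
$$
D>(d+e)\,cq^2\qquad\text{and}\qquad n>d+e+c+1 .
$$
Then the restriction maps
$$
H^j(\cA,\Omega^i)\to H^j(Y,\Omega_Y^i)\to H^j(X,\Omega_X^i)
$$
are bijective for $i+j\leq d$. Moreover, $H^l(\cA,\Omega^{<N})\to H^l(X,\Omega^{<N})$ is surjective for all $N$ and all $l<d$.
\end{prop}

\begin{proof}
The group $H^j(\cA,\cO(w))$ is the part of degree $w$ of $H^j(U_q,S)$. The space of cochains $S\otimes k[U_q]^{\otimes j}$ lies in degrees at least $-jc(q-1)^2$. Thus $H^j(\cA,\cO(w))=0$ for $w<-jc(q-1)^2$. By Lemma~\ref{cotangent} and the bound on $D$,
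$$
H^j(\cA,\Omega^i(-aD))=0\qquad\text{for } a\geq 1,\ i+j\leq d+e .
$$

By Lemma~\ref{bad}, the complement of $A^\circ$ in the affine space $A$ has codimension at least $n-c$. The local cohomology of $\cO(w)$ along this complement therefore vanishes in degrees less than $n-c$. By Lemma~\ref{cotangent}, the same holds for $\Omega^i(w)$. Hence $H^j(\cA,\Omega^i(w))\cong H^j(Y,\Omega^i_Y(w))$ for $j\leq d+e$. This proves the assertion about the first map, as well as the case $\nu=0$ of
\begin{equation}\label{induction}
H^j(Y_\nu,\Omega^i_{Y_\nu}(-aD))=0\qquad\text{for } a\geq 1,\ i+j\leq d+e-\nu .
\end{equation}

Assume \eqref{induction} for some $\nu<e$, and consider the exact sequences
\begin{gather*}
0\to\Omega^i_{Y_\nu}(-D)\to\Omega^i_{Y_\nu}\to\Omega^i_{Y_\nu}|_{Y_{\nu+1}}\to 0,\\
0\to\Omega^{i-1}_{Y_{\nu+1}}(-D)\to\Omega^i_{Y_\nu}|_{Y_{\nu+1}}\to\Omega^i_{Y_{\nu+1}}\to 0 .
\end{gather*}
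We show by induction on $i$ that
$$
H^j(Y_\nu,\Omega^i_{Y_\nu}(-aD))\to H^j(Y_{\nu+1},\Omega^i_{Y_{\nu+1}}(-aD))
$$
is bijective for $a\geq 0$ and $i+j\leq d+e-\nu-1$. After twisting by $\cO(-aD)$, it suffices to check that the left terms of both sequences have no $H^j$ and no $H^{j+1}$. For the first sequence this is \eqref{induction}. For the second it follows from \eqref{induction} and the case $i-1$. The bijections with $a\geq 1$ give \eqref{induction} for $\nu+1$, and those with $a=0$ give the assertion about the second map.

Finally, the cone of $R\Gamma(\cA,\Omega^i)[-i]\to R\Gamma(X,\Omega^i_X)[-i]$ has no cohomology in degrees less than $d$. The cone of $R\Gamma(\cA,\Omega^{<N})\to R\Gamma(X,\Omega^{<N})$ is an iterated extension of these cones, which gives the last assertion.
\end{proof}

\subsection{Counterexamples to degeneration}\label{sec:counter}
We now prove Theorem~\ref{main}(1). Let $d=2p^r+1$. Choose a large multiple $D$ of $D_0$, and set
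$$
n=\iota+c(q-1)^2+eD-1-m .
$$
This order of choices is possible because $D_0$ does not depend on $n$. For $D$ large enough, Propositions~\ref{fano} and~\ref{lefschetz} both apply. Thus $X$ has Picard number one and $\omega_X\cong\cO_X(-\iota)$.

Represent $x\in H^2(U,M)$ by a normalised cocycle $\kappa(u,u',v)$. It is a polynomial which is linear in $v$ and vanishes at $u=0$. Since $t$ is an invariant non-zero-divisor,
$$
t^{-1}\kappa(t^{q-1}u,\,t^{q-1}u',\,v)
$$
is a cocycle of $U_q$ with values in $S$. It has degree zero, so it defines a class $\tilde\xi\in H^2(\cA,\cO)$. Let $\xi$ be its restriction to $X$.

The map $v\mapsto(1,v,0)$ from $V$ to $A$ is $U_q$-equivariant by \eqref{action}. It induces a morphism $\sigma\colon\cT_q\to\cA$ with $\sigma^*\tilde\xi=x_q$.

Let $N\in\{1,p,\dots,p^r\}$. By Lemma~\ref{survive}, $\xi^N$ survives to $E_N$. Suppose that $d_N(\xi^N)=0$, so that $\xi^N$ lifts to $H^{2N}(X,\Omega^{<N+1})$. Consider the commutative diagram
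$$
\xymatrix@C=15pt{
H^{2N}(X,\Omega^{<N+1})\ar[d] & H^{2N}(\cA,\Omega^{<N+1})\ar[l]\ar[r]\ar[d] & H^{2N}(\cT_q,\Omega^{<N+1})\ar[d]\\
H^{2N}(X,\cO_X) & H^{2N}(\cA,\cO)\ar[l]\ar[r] & H^{2N}(\cT_q,\cO).
}
$$
Since $2N<d$, Proposition~\ref{lefschetz} shows that the upper left arrow is surjective and the lower left arrow is bijective. Hence $\tilde\xi^N$ lifts to the top row, and then so does $x_q^N$. This contradicts Proposition~\ref{dies}. Therefore $d_N(\xi^N)\neq 0$. \qed

\section{Global one-forms which are not closed}\label{sec:forms}
It remains to prove Theorem~\ref{main}(2) for the variety $X$ of Section~\ref{sec:counter}. As $U$ is unipotent, there is a non-zero $U$-invariant linear form $v_0$ on $V$. Then
$$
g=t^{q(q-1)-1}v_0
$$
is an invariant polynomial of degree $q(q-1)$. On a chart, with $s$ and $z$ as in Section~\ref{sec:quotient}, the functions
$$
\gamma=g/z^{q(q-1)}\qquad\text{and}\qquad \theta=(z^{q-1}s_1)^q
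$$
are invariant of degree zero. So they are regular on the corresponding open subset of $Y$.

Mark the data of a second chart by primes. The difference $s'_1-s_1$ is invariant, so $z'/z$ and $z^{q-1}(s_1'-s_1)$ are regular functions on the overlap in $Y$. We have
$$
\gamma'=(z'/z)^{-q(q-1)}\gamma,\qquad
\theta'=(z'/z)^{q(q-1)}\Bigl(\theta+\bigl(z^{q-1}(s_1'-s_1)\bigr)^q\Bigr).
$$
Hence $\gamma'\,d\theta'=\gamma\,d\theta$, and these forms glue to a form $\eta\in H^0(Y,\Omega^1_Y)$.

By the proof of Proposition~\ref{embed}, the element $z^{q-1}s_1$ has degree $q$ over $k(Y)$. Thus $\theta$ is not a $p$-th power in $k(Y)$, and $d\theta\neq 0$. On the other hand $\pi^*d\theta=0$, whereas $\pi^*d\gamma\neq 0$ because $g$ is not a $p$-th power in $k(A)$. So $d\gamma$ and $d\theta$ are linearly independent over $k(Y)$, and
$$
d\eta=d\gamma\wedge d\theta\neq 0 .
$$
By Proposition~\ref{lefschetz}, the restriction $H^0(Y,\Omega^2_Y)\to H^0(X,\Omega^2_X)$ is injective. Therefore $\eta|_X$ is not closed. \qed

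\begin{thebibliography}{CEKZ21}

\bibitem[ABM21]{ABM21}
B.~Antieau, B.~Bhatt and A.~Mathew, \emph{Counterexamples to Hochschild--Kostant--Rosenberg in characteristic $p$}, Forum Math. Sigma \textbf{9} (2021).

\bibitem[CEKZ21]{CEKZ21}
P.~Cascini, S.~Ejiri, J.~Koll\'ar and L.~Zhang, \emph{Subadditivity of Kodaira dimension does not hold in positive characteristic}, Comment. Math. Helv. \textbf{96} (2021).

\bibitem[Ch26]{Ch26}
K.~Cheng, \emph{The Hodge-to-de Rham spectral sequence can be arbitrarily non-degenerate in positive characteristic}, arXiv:2610.35243.

\bibitem[DI87]{DI87}
P.~Deligne and L.~Illusie, \emph{Rel\`evements modulo $p^2$ et d\'ecomposition du complexe de de Rham}, Invent. Math. \textbf{89} (1987), 247--270.

\bibitem[DP61]{DP61}
A.~Dold and D.~Puppe, \emph{Homologie nicht-additiver Funktoren. Anwendungen}, Ann. Inst. Fourier \textbf{11} (1961), 201--312.

\bibitem[Hs75]{Hs75}
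W.-Y.~Hsiang, \emph{Cohomology theory of topological transformation groups}, Springer, 1975.

\bibitem[IY26]{IY26}
R.~Ishizuka and S.~Yoshikawa, \emph{Hodge--Tate splitting and Akizuki--Nakano vanishing in positive characteristic}, arXiv:2609.00567.

\bibitem[Ja03]{Ja03}
J.~C.~Jantzen, \emph{Representations of algebraic groups}, second edition, Amer. Math. Soc., 2003.

\bibitem[KT]{KT}
T.~Kawakami and H.~Tanaka, \emph{Liftability and vanishing theorems for Fano threefolds in positive characteristic I, II}, preprints.

\bibitem[KP22]{KP22}
D.~Kubrak and A.~Prikhodko, \emph{Hodge-to-de Rham degeneration for stacks}, Int. Math. Res. Not. (2022).

\bibitem[Ku56]{Ku56}
T.~Kudo, \emph{A transgression theorem}, Mem. Fac. Sci. Kyushu Univ. Ser. A \textbf{9} (1956), 79--81.

\bibitem[Mu61]{Mu61}
D.~Mumford, \emph{Pathologies of modular algebraic surfaces}, Amer. J. Math. \textbf{83} (1961), 339--342.

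\bibitem[Pe23]{Pe23}
A.~Petrov, \emph{Non-decomposability of the de Rham complex and non-semisimplicity of the Sen operator}, arXiv:2302.11389.

\bibitem[Pe25]{Pe25}
A.~Petrov, \emph{Decomposition of de Rham complex for quasi-$F$-split varieties}, preprint, 2025.

\bibitem[Se58]{Se58}
J.-P.~Serre, \emph{Sur la topologie des vari\'et\'es alg\'ebriques en caract\'eristique $p$}, Symposium internacional de topolog\'ia algebraica, Mexico City, 1958, 24--53.

\bibitem[SGA2]{SGA2}
A.~Grothendieck, \emph{Cohomologie locale des faisceaux coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux}, North-Holland, 1968.

\bibitem[To18]{To18}
B.~Totaro, \emph{Hodge theory of classifying stacks}, Duke Math. J. \textbf{167} (2018), 1573--1621.

\bibitem[To19]{To19}
B.~Totaro, \emph{The failure of Kodaira vanishing for Fano varieties, and terminal singularities that are not Cohen--Macaulay}, J. Algebraic Geom. \textbf{28} (2019), 751--771.

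\bibitem[WW26]{WW26}
J.~Waldron and J.~Witaszek, \emph{An irregular smooth Fano fourfold in positive characteristic}, arXiv:2609.29924.

\end{thebibliography}

\end{document}
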